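\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Inverse dispersion problem for the planar CPT-even electrodynamics of the Standard Model Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reduced to $(1+2)$ dimensions, the CPT-even photon sector of the Standard Model Extension describes a gauge field and a scalar field with nineteen Lorentz-violating coefficients. We determine all the dispersion relations that this model can have, and how much of the model a dispersion relation fixes, with no expansion in the coefficients. A real quartic form is the dispersion polynomial of a theory with positive energy if and only if it has two positive and two negative frequencies for every nonzero wave vector. When its complex zero set is smooth, which is the generic case, exactly eight theories share it, up to field redefinitions and duality. The polarization has Berry phase $\pi$ in four of them and $0$ in the other four. The proof covers a gauge field coupled to $N-1$ scalars, where the number eight becomes $2^{(N-1)(2N-1)}$. The eight theories are written out for a family of quartics that approaches the Lorentz-invariant one. We also identify all the nonbirefringent theories and show that the gauge-scalar coupling causes birefringence at first order, rather than at second order as previously reported.
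\end{abstract}

\maketitle

\section{Introduction}

Many tests of Lorentz symmetry are measurements of a dispersion relation. The Standard Model Extension (SME) \cite{Colladay} translates them into statements about the coefficients of a Lagrangian. Two questions underlie this translation: which dispersion relations can occur in a stable theory, and how many different theories produce the same one.

The CPT-even photon sector of the minimal SME is governed by a tensor $K_F$ with nineteen components, ten of which cause birefringence at first order \cite{KM}. Its exact dispersion relation is the Fresnel quartic of a linear medium \cite{OFR}, which defines a Kummer surface \cite{Baekler}. The media without birefringence have been classified \cite{LH,FB}, and the recovery of a medium from its Fresnel surface was studied in Ref.~\cite{Dahl}. In the related setting of planar elasticity, a generic stiffness tensor is fixed by its slowness curve \cite{deHoop,ISS}.

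The reduction of the CPT-odd photon sector to $(1+2)$ dimensions was carried out in Ref.~\cite{Belich}. Casana, Carvalho and Ferreira \cite{CCF} reduced the CPT-even sector and obtained a gauge field and a scalar field coupled by a tensor $T_{\mu\lambda\kappa}$. They found the exact dispersion relation of the six-parameter gauge sector, and argued that $T_{\mu\lambda\kappa}$ produces birefringence only at second order. A nine-parameter coupled submodel was treated exactly in Refs.~\cite{CFM1,CFM2}. The nonminimal extension was built in Ref.~\cite{FRS}, with dispersion relations at leading order. These works all go from given coefficients to the frequencies.

Here we keep all nineteen coefficients and solve the opposite problem. We prove that positivity of the energy places only the obvious restriction on the dispersion quartic, namely two positive and two negative roots, and that a generic such quartic belongs to exactly eight inequivalent theories. We treat at the same time the reduction from $N+2$ dimensions, which leaves $N$ propagating modes.

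Mathematically, the result is a second-order counterpart of the Helton--Vinnikov theorem \cite{HV,LPR}. That theorem writes every hyperbolic ternary form as the determinant of a definite symmetric matrix of \emph{linear} forms. For a smooth curve of genus $g$ there are $2^g$ such representations \cite{Vinnikov,PSV}. They describe first-order systems, whereas the planar Lagrangian requires a matrix of half the size with \emph{quadratic} entries and two opposite definiteness conditions. Our construction follows Dixon's method \cite{Dixon} in the real form of Plaumann and Vinzant \cite{PV}. The link between symmetric quadratic representations and line bundles of order two is classical \cite{Beauville}, as is the real theory of these bundles \cite{GH,Kummer}. Br\"user and Kummer \cite{BK} used that link to find positive semidefinite quadratic representations of nonnegative quartics. What we add is the identification of the bundles that give positive energy for a hyperbolic curve, the proof that each of them yields a theory, and the resulting existence statement and count. We know of no earlier source for these.

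Section II rewrites the planar model in terms of scalar fields. Section III gives its exact dispersion relation and discusses birefringence. The inverse problem is solved in Sec.~IV, the eight theories are displayed for a family of examples in Sec.~V, and Sec.~VI concludes.

\section{The planar CPT-even model and its scalar representation}

We use $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1)$ and $\epsilon^{012}=\epsilon_{012}=1$. For fields independent of $x^3$, with $\phi=A^3$, the source-free CPT-even Lagrangian becomes \cite{CCF}
\begin{equation}
\mathcal{L}=-\frac14F_{\mu\nu}F^{\mu\nu}-\frac14Z_{\mu\nu\lambda\kappa}F^{\mu\nu}F^{\lambda\kappa}+\frac12\partial_\mu\phi\,\partial^\mu\phi-C_{\mu\lambda}\partial^\mu\phi\,\partial^\lambda\phi+T_{\mu\lambda\kappa}\partial^\mu\phi\,F^{\lambda\kappa}.
\label{L0}
\end{equation}
The tensor $Z$ has the Riemann symmetries, $C$ is symmetric, and $T$ is antisymmetric in its last two indices and has zero cyclic sum. One condition on the traces of $Z$ and $C$ leaves nineteen coefficients. In terms of $f^\alpha=\frac12\epsilon^{\alpha\mu\nu}F_{\mu\nu}$, Eq.~(\ref{L0}) is the case $N=2$ of
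\begin{equation}
\mathcal{L}=-\frac12a_{\alpha\beta}f^\alpha f^\beta+t^{\mu}_{I\alpha}\,\partial_\mu\phi^I f^\alpha+\frac12c^{\mu\nu}_{IJ}\,\partial_\mu\phi^I\partial_\nu\phi^J,\qquad I,J=1,\dots,N-1,
\label{L1}
\end{equation}
with
\begin{equation}
a_{\alpha\beta}=\eta_{\alpha\beta}+\frac12\epsilon_{\mu\nu\alpha}\epsilon_{\lambda\kappa\beta}Z^{\mu\nu\lambda\kappa},\qquad t^\mu_{\alpha}=T^{\mu\lambda\kappa}\epsilon_{\lambda\kappa\alpha},\qquad c^{\mu\nu}=\eta^{\mu\nu}-2C^{\mu\nu}.
\label{atc}
\end{equation}
For general $N\geq2$, Eq.~(\ref{L1}) is the reduction of an arbitrary Lagrangian quadratic in the field strength in $N+2$ dimensions.

The energy density is
\begin{equation}
\Theta=f^i\frac{\partial\mathcal L}{\partial f^i}+\partial_0\phi^I\frac{\partial\mathcal L}{\partial(\partial_0\phi^I)}-\mathcal L .
\end{equation}
We call the theory \emph{stable} if $\Theta$ is a positive definite form in $(f,\partial\phi)$. This holds for all sufficiently small Lorentz-violating coefficients, but we do not assume that they are small.

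We leave $a$, $t$ and $c$ unconstrained, since for $N=2$ this adds no stable theories to Eq.~(\ref{L0}). The cyclic identity says that $t^\mu_\mu=0$, and the trace of $t$ multiplies the total derivative $f^\mu\partial_\mu\phi$, which does not enter $\Theta$. Stability makes the traces of $a$ and $c$ positive. Rescaling $A_\mu$ and $\phi$ then sets both equal to $3$, so that $Z$ and $C$ have zero trace.

Next we apply the usual duality between a planar gauge field and a scalar. The gauge field equation says that $\partial\mathcal L/\partial f^\alpha$ has no curl. We therefore write it as $-\partial_\alpha\chi$, that is,
\begin{equation}
a_{\alpha\beta}f^\beta=\partial_\alpha\chi+t^\mu_{I\alpha}\partial_\mu\phi^I .
\label{dual}
\end{equation}
For $\partial\phi=0$ one has $2\Theta=a_{00}(f^0)^2-a_{ij}f^if^j$. Stability thus gives $a_{00}>0$ and $(a_{ij})<0$, so $a$ is invertible. Eliminating $f$ from $\tilde{\mathcal L}=\mathcal L+f^\alpha\partial_\alpha\chi$, we obtain
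\begin{align}
\tilde{\mathcal L}&=\frac12(a^{-1})^{\alpha\beta}\left(\partial_\alpha\chi+t^\mu_{I\alpha}\partial_\mu\phi^I\right)\left(\partial_\beta\chi+t^\nu_{J\beta}\partial_\nu\phi^J\right)+\frac12c^{\mu\nu}_{IJ}\partial_\mu\phi^I\partial_\nu\phi^J\nonumber\\
&\equiv\frac12G^{\mu\nu}_{mn}\,\partial_\mu\Phi^m\partial_\nu\Phi^n,\qquad\Phi=(\chi,\phi^I).
\label{L2}
\end{align}
Its field equations are the Bianchi identity $\partial_\alpha f^\alpha=0$ and the original equations for $\phi^I$. Since $\partial\tilde{\mathcal L}/\partial(\partial_0\chi)=f^0$, its energy density is again $\Theta$, now written as
\begin{equation}
\Theta=\frac12G^{00}_{mn}\,\partial_0\Phi^m\partial_0\Phi^n-\frac12G^{ij}_{mn}\,\partial_i\Phi^m\partial_j\Phi^n .
\label{Theta}
\end{equation}
Conversely, let $G$ be any tensor that makes Eq.~(\ref{Theta}) positive definite. Its $\chi\chi$ block is invertible for the same reason as $a$, and one reads off $a$, $t$ and $c$ from Eq.~(\ref{L2}) in this order. Stable theories of the form (\ref{L1}) and stable theories of $N$ scalars are therefore in one-to-one correspondence.

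\section{Wave equations and the exact dispersion relation}

A plane wave $\Phi=u\,e^{ip_\mu x^\mu}$, with $p_\mu=(\omega,\mathbf k)$, solves the field equations when $M(p)u=0$, where
\begin{equation}
M_{mn}(p)=G^{\mu\nu}_{mn}\,p_\mu p_\nu
\end{equation}
is a real symmetric $N\times N$ matrix of quadratic forms. We call $M$ the wave operator and $u$ the polarization. By Eq.~(\ref{Theta}), stability implies
\begin{equation}
M_0\equiv M(1,\mathbf 0)>0,\qquad M(0,\mathbf k)<0\quad\text{for all real }\mathbf k\neq0 .
\label{stab}
\end{equation}

Every $M$ that obeys Eq.~(\ref{stab}) comes from a stable theory. This follows from a theorem of Terpstra and Serre \cite{Terpstra}: a real quadratic form on $N\times2$ matrices that is nonnegative on matrices of rank one is the sum of a nonnegative form and a linear combination of $2\times2$ minors. Take any $G$ with wave operator $M$, and apply the theorem to $-G^{ij}_{mn}X^m_iX^n_j-\delta|X|^2$ with small $\delta>0$. The minors correspond to the total derivatives $\epsilon^{ij}\partial_i\Phi^m\partial_j\Phi^n$. Removing them makes $\Theta$ positive definite and leaves $M$ unchanged.

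We regard two stable theories as \emph{equivalent} if
\begin{equation}
M'=S^TMS,\qquad S\in GL(N,\mathbb R).
\label{equiv}
\end{equation}
This includes rescalings of the fields and duality transformations that mix $\chi$ with $\phi^I$. It also includes the addition of total derivatives, and the redefinition $A_\mu\to A_\mu+v_{I\mu}\phi^I$. Indeed, the latter adds to $\tilde{\mathcal L}$ the total derivative $-\epsilon^{\alpha\mu\nu}v_{I\nu}\partial_\alpha\chi\,\partial_\mu\phi^I$. Equivalent theories have the same \emph{dispersion polynomial}
\begin{equation}
P(p)=\frac{\det M(p)}{\det M_0}.
\end{equation}

For the model (\ref{L0}), put $q_\alpha=t^\mu_\alpha p_\mu$. Then
\begin{equation}
M=\begin{pmatrix}p\,a^{-1}p & p\,a^{-1}q\\ p\,a^{-1}q & \;q\,a^{-1}q+p\,c\,p\end{pmatrix}.
\label{M2}
\end{equation}
The Lagrange identity gives $(pa^{-1}p)(qa^{-1}q)-(pa^{-1}q)^2=a_{\alpha\beta}(p\times q)^\alpha(p\times q)^\beta/\det a$, and $(p\times q)^\alpha=\epsilon^{\alpha\mu\nu}p_\mu q_\nu=2T^{\sigma\alpha\mu}p_\sigma p_\mu$. The exact dispersion relation with all nineteen coefficients is thus
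\begin{equation}
\left[(\mathrm{adj}\,a)^{\mu\nu}p_\mu p_\nu\right]\left[c^{\mu\nu}p_\mu p_\nu\right]+4a_{\alpha\beta}\tau^\alpha\tau^\beta=0,\qquad\tau^\alpha=T^{\sigma\alpha\mu}p_\sigma p_\mu .
\label{DR}
\end{equation}
This is a compact form of the Fresnel quartic \cite{OFR} on the plane $p_3=0$. For $T=0$, its first factor is the gauge-sector relation considered in Ref.~\cite{CCF}. For the coupling $S_\nu F^{\nu\lambda}\partial_\lambda\phi$ alone it gives $p^2[(1+S^2)p^2-(S\cdot p)^2]=0$, in agreement with Ref.~\cite{CFM1}.

We now locate the roots of $P$ for any $N$. Fix a real $\mathbf k\neq0$. By Eq.~(\ref{stab}), each ordered eigenvalue of $M(\omega,\mathbf k)$ is negative at $\omega=0$ and positive for large $|\omega|$, so it has a positive and a negative zero. The multiplicity of a root of $\det M$ is at least $\dim\ker M$, and there are only $2N$ roots. It follows that
\begin{equation}
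P(1,\mathbf 0)=1,\qquad P(\,\cdot\,,\mathbf k)\text{ has $N$ positive and $N$ negative roots for every real }\mathbf k\neq0,
\label{adm}
\end{equation}
counted with multiplicity, and that each multiplicity equals $\dim\ker M$. A real form of degree $2N$ that obeys Eq.~(\ref{adm}) will be called \emph{admissible}.

By birefringence we mean a difference between the positive roots at the same $\mathbf k$. For $N=2$ these belong to the two photon polarizations of the parent theory.\footnote{References \cite{CCF,CFM1} also use the word for a comparison of the positive- and negative-frequency roots of a single branch. Those always describe the same real wave, because $P(-p)=P(p)$.} Suppose there is none for any $\mathbf k$. Then $M$ vanishes at the positive root $\omega_+$ and at the negative root $\omega_-$, so $M=(\omega-\omega_+)(\omega-\omega_-)M_0$. Hence a stable theory is nonbirefringent if and only if
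\begin{equation}
M(p)=Q(p)\,M_0
\end{equation}
for a single quadratic form $Q$. A shift $\chi\to\chi+\vartheta_I\phi^I$, which changes $\mathcal L$ by a total derivative, makes $M_0$ block diagonal. The nonbirefringent theories are therefore exactly those that $A_\mu\to A_\mu+v_{I\mu}\phi^I$ and total derivatives bring to the form $t=0$, $c^{\mu\nu}_{IJ}=\lambda_{IJ}(a^{-1})^{\mu\nu}$.

For small coefficients, diagonalizing Eq.~(\ref{M2}) at first order gives
\begin{equation}
\omega_2-\omega_1\simeq\frac{1}{2|\mathbf k|}\sqrt{\left[(a^{\mu\nu}-\eta^{\mu\nu}-2C^{\mu\nu})p_\mu p_\nu\right]^2+4\left[t^{\mu\nu}p_\mu p_\nu\right]^2},
\end{equation}
where $p^2=0$ on the right and indices are raised with $\eta$. As the parent theory \cite{KM} leads one to expect, $T$ enters at first order. For example, take $Z=C=0$ and the coupling $\xi f^0\partial_0\phi$, which is stable for every $\xi$. Equation (\ref{DR}) gives $(\omega^2-\mathbf k^2)^2=\xi^2\omega^2\mathbf k^2$, so that
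\begin{equation}
\omega_{1,2}=|\mathbf k|\left(\sqrt{1+\xi^2/4}\mp|\xi|/2\right).
\end{equation}
The splitting is exactly linear in $|\xi|$. The second-order estimate of Ref.~\cite{CCF} comes from eliminating $\phi$, which produces a term of the form $T^2/(\Box-2C\partial\partial)$. That denominator is itself of first order on the perturbed mass shell, so the term cannot be dropped for propagating waves.

\section{Reconstruction of the planar theory from its dispersion relation}

Let $\Gamma\subset\mathbb{CP}^2$ be the curve $P=0$. We call it smooth if the gradient of $P$ vanishes at none of its complex points. It is then a connected Riemann surface of genus
\begin{equation}
g=(N-1)(2N-1).
\end{equation}
In this section we prove the following three statements.

\begin{enumerate}
\item[(i)] \emph{A real form $P$ of degree $2N$ is the dispersion polynomial of a stable theory (\ref{L1}) if and only if it is admissible.}

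\item[(ii)] \emph{If $P$ is admissible and $\Gamma$ is smooth, there are exactly $2^g$ inequivalent stable theories with dispersion polynomial $P$. For the model (\ref{L0}) there are exactly eight.}

\item[(iii)] \emph{In the situation of (ii), let $b_j=\pm1$ be the sign acquired by the real unit polarization of the $j$th branch when $\mathbf k$ turns once around the origin. Then $b_1\cdots b_N=1$, and each sequence of signs with this product occurs in exactly $2^{g-N+1}$ of the theories.}
\end{enumerate}

The necessity in (i) was shown in Sec.~III. By the same section, it suffices to construct and count the matrices $M$ that obey Eq.~(\ref{stab}). We assume that $\Gamma$ is smooth until Sec.~IV\,E.

We write $\mathcal O(d)$ for the line bundle on $\Gamma$ whose local sections are homogeneous functions of degree $d$. Besides the Riemann--Roch theorem, we use one standard fact on smooth plane curves \cite{Hartshorne}: for $0\leq d<2N$, every global section of $\mathcal O(d)$ is the restriction of a unique form of degree $d$.

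\subsection{The dispersion curve}

For real $\mathbf k\neq0$, the roots of $P$ are simple. Suppose that $\omega_*$ had multiplicity $\ell\geq2$ at $\mathbf k_*$. By Euler's relation and smoothness, $P$ would have a nonzero derivative there along a vector $\mathbf n\perp\mathbf k_*$. At $\mathbf k_*+\varepsilon\mathbf n$, the nearby roots would obey $(\omega-\omega_*)^\ell\simeq\mathrm{const}\cdot\varepsilon$ with a nonzero constant. For one sign of $\varepsilon$ some of them would be nonreal, contrary to Eq.~(\ref{adm}).

Let $\omega_1<\dots<\omega_N$ be the positive roots. The real points of $\Gamma$ form $N$ disjoint circles,
\begin{equation}
O_j=\{(\omega_j(\mathbf k):\mathbf k),\ |\mathbf k|=1\}.
\end{equation}
A form of even degree has a well-defined sign at a real projective point. Since $P$ is monic in $\omega$ and has simple roots,
\begin{equation}
\operatorname{sgn}\left(\omega\,\partial_\omega P\right)=(-1)^{N-j}\quad\text{on }O_j .
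\label{sign}
\end{equation}

Consider the projection $(\omega:\mathbf k)\mapsto k_2/k_1$ from $\Gamma$ to the Riemann sphere. By Eq.~(\ref{adm}), the preimage of the extended real axis is exactly $O_1\cup\dots\cup O_N$, and the projection is unbranched there. The preimage $\Sigma$ of the closed upper half-plane is thus a compact surface with boundary circles $O_j$. The curve $\Gamma$ consists of $\Sigma$ and its complex conjugate, glued along these circles. Hence $\Sigma$ is connected and has Euler characteristic $1-g$. It retracts onto a bouquet of $g$ loops, and
\begin{equation}
H^1(\Sigma,\mathbb Z_2)\simeq\mathbb Z_2^{\,g}.
\label{H1}
\end{equation}

\subsection{The polarization bundles}

By a \emph{polarization bundle} we mean a holomorphic line bundle $\mathcal R$ on $\Gamma$ with the following data and property:
\begin{enumerate}
\item[(a)] an antiholomorphic involution $\kappa$, antilinear on the fibers, that covers complex conjugation;
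\item[(b)] an isomorphism $\mathcal R\otimes\mathcal R\simeq\mathcal O(2N-2)$, written as a product, that takes $\kappa\otimes\kappa$ to complex conjugation;
\item[(c)] over $O_j$, the square of a nonzero vector fixed by $\kappa$ has the sign $(-1)^{N-j}$.
\end{enumerate}
Isomorphisms are required to preserve $\kappa$ and the product. Vectors and sections fixed by $\kappa$ are called real.

To count these bundles, set $\mathcal E=\mathcal R\otimes\mathcal O(1-N)$, so that the product on $\mathcal E$ takes values in $\mathbb C$. The vectors $e\in\mathcal E$ with $e^2=1$ form an unbranched double cover of $\Gamma$, possibly disconnected. This cover determines $\mathcal E$ and its product, since its local sections are holomorphic frames with transition functions $\pm1$. The involution $\kappa$ acts on the cover. Over a real point it fixes $e$ if real vectors have positive squares, and it sends $e$ to $-e$ if they have negative squares. Condition (c) therefore reads
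\begin{equation}
\kappa(e)=(-1)^{N-j}e\quad\text{over }O_j .
\label{glue}
\end{equation}

It follows that the cover and $\kappa$ are determined by the part lying over $\Sigma$. The other half is its mirror image under $\kappa$, attached according to Eq.~(\ref{glue}). Conversely, any double cover of $\Sigma$ can be glued to its mirror image by this rule, and it then defines a polarization bundle. An isomorphism over $\Sigma$ extends uniquely by reflection. Polarization bundles are thus classified by the double covers of $\Sigma$, and by Eq.~(\ref{H1}) there are exactly $2^g$ of them.

\subsection{From a bundle to a stable wave operator}

Positivity of the energy will come from the following property. \emph{Let $w$ be a nonzero real form of degree $2N-2$ with $(-1)^{N-j}w\geq0$ on every $O_j$. Then}
\begin{equation}
w(1,\mathbf 0)>0,\qquad\frac{w(0,\mathbf k)}{P(0,\mathbf k)}<0\quad\text{for all real }\mathbf k\neq0 .
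\label{key}
\end{equation}
To prove it, fix $\mathbf k$ and let $r_1,\dots,r_{2N}$ be the roots of $P(\,\cdot\,,\mathbf k)$. Partial fractions give
\begin{equation}
\frac{w(\omega,\mathbf k)}{P(\omega,\mathbf k)}=\sum_{l=1}^{2N}\frac{r_l\,\rho_l}{\omega-r_l},\qquad\rho_l=\frac{w(r_l,\mathbf k)}{r_l\,\partial_\omega P(r_l,\mathbf k)}\geq0,
\end{equation}
where the inequality follows from Eq.~(\ref{sign}). Taking the coefficient of $\omega^{-2}$ at infinity, and then the value at $\omega=0$, we find
\begin{equation}
w(1,\mathbf 0)=\sum_lr_l^2\rho_l,\qquad\frac{w(0,\mathbf k)}{P(0,\mathbf k)}=-\sum_l\rho_l .
\label{sumrule}
\end{equation}
Since $w\neq0$, some $\rho_l$ is positive for at least one $\mathbf k$, and so $w(1,\mathbf 0)>0$. This number does not depend on $\mathbf k$. The first sum rule then shows that some $\rho_l$ is positive for every $\mathbf k$, and the second completes the proof of Eq.~(\ref{key}).

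Now let $\mathcal R$ be a polarization bundle. It has degree $2N(N-1)$, so by the Riemann--Roch theorem its space of sections has dimension
\begin{equation}
n\geq2N(N-1)+1-g=N .
\end{equation}
Because $\kappa$ acts on this space as an antilinear involution, there is a basis $s_1,\dots,s_n$ of real sections. Their products are real forms of degree $2N-2$, which we collect in the symmetric matrix
\begin{equation}
W=s\,s^T .
\end{equation}
For a nonzero real vector $\lambda$, the form $\lambda^TW\lambda=(\lambda\cdot s)^2$ is nonzero and has the signs prescribed by (c). Equation (\ref{key}) then gives
\begin{equation}
W(1,\mathbf 0)>0,\qquad W(0,\mathbf k)/P(0,\mathbf k)<0 .
\label{Wpos}
\end{equation}

Near each point of $\Gamma$, the matrix $W$ is the sum of a holomorphic matrix of rank at most one and $P$ times a holomorphic matrix. Expanding by columns shows that every $\ell\times\ell$ minor of $W$ is divisible by $P^{\ell-1}$. In particular, $P^{n-1}$ divides $\det W$, which is nonzero by Eq.~(\ref{Wpos}). Comparing degrees gives $2N(n-1)\leq n(2N-2)$, that is, $n\leq N$. Hence $n=N$, and
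\begin{equation}
\det W=\Delta\,P^{N-1},\qquad\Delta=\det W(1,\mathbf 0)>0 .
\end{equation}
The entries of $\operatorname{adj}W$ are divisible by $P^{N-2}$. Therefore
\begin{equation}
M=P\,W^{-1}=\frac{\operatorname{adj}W}{\Delta\,P^{N-2}}
\label{MW}
\end{equation}
is a real symmetric matrix of polynomials, homogeneous of degree two, with $\det M=P/\Delta$. By Eq.~(\ref{Wpos}), it obeys Eq.~(\ref{stab}). A different real basis of sections changes $M$ as in Eq.~(\ref{equiv}). Each polarization bundle thus defines one class of stable theories with dispersion polynomial $P$.

\subsection{From a stable wave operator to a bundle}

Conversely, let $M$ obey Eq.~(\ref{stab}) and have dispersion polynomial $P$. Put
\begin{equation}
W=PM^{-1}=\frac{\operatorname{adj}M}{\det M_0},\qquad\text{so that}\qquad dP=\operatorname{tr}(W\,dM).
\label{dP}
\end{equation}
Since $dP\neq0$ on $\Gamma$, the matrix $W$ vanishes nowhere there. Hence $\ker M$ is one-dimensional at every point of $\Gamma$, and these kernels form a line bundle $\mathcal K\subset\Gamma\times\mathbb C^N$.

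Let $\mathcal R$ be the dual of $\mathcal K$, with $\kappa$ induced by complex conjugation. The coordinates of $\mathbb C^N$ define real sections $s_1,\dots,s_N$ of $\mathcal R$. As $W$ is symmetric and $MW=0$ on $\Gamma$, it is a nowhere vanishing real section of $\mathcal K\otimes\mathcal K\otimes\mathcal O(2N-2)$. It therefore defines a product as in (b), for which $ss^T=W$.

To check (c), take a real point of $\Gamma$ and a real vector $u\neq0$ in the kernel. There $W=\zeta\,uu^T$ with real $\zeta\neq0$, and Eq.~(\ref{dP}) gives
\begin{equation}
\omega\,\partial_\omega P=\zeta\,\omega\,h'(\omega),\qquad h(\omega')=u^TM(\omega',\mathbf k)\,u .
\end{equation}
The quadratic $h$ has a positive leading coefficient, is negative at zero, and vanishes at $\omega$. Hence $\omega h'(\omega)>0$. By Eq.~(\ref{sign}), the sign of $\zeta$ on $O_j$ is $(-1)^{N-j}$, and this is the sign of every nonzero $s_m^2=\zeta u_m^2$. So $\mathcal R$ is a polarization bundle. Equivalent operators give isomorphic bundles, through the map $u\mapsto S^{-1}u$.

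The two constructions are inverse to each other. If we start from $M$, the sections $s_m$ are linearly independent, because $W(1,\mathbf 0)=M_0^{-1}$ is positive definite. They form a basis, since $n=N$, and Eq.~(\ref{MW}) returns $M$. If we start from $\mathcal R$, the matrix $ss^T$ equals $PM^{-1}$, which on $\Gamma$ vanishes nowhere and is annihilated by $M$. Thus $s$ identifies the dual of $\mathcal R$ with $\mathcal K$, preserving $\kappa$ and the product. Together with the count of Sec.~IV\,B, this proves (ii).

Redefinitions of $\Phi$ that contain derivatives do not reduce the count. Let a real differential operator $U(\partial)$ with constant coefficients map the solutions of $M$ injectively to those of $M'$, both with the same smooth curve. Constant fields are solutions, so $U(0)$ is invertible. For $p$ on $\Gamma$, the matrix $U(i\varepsilon p)$ maps $\ker M(p)$ into $\ker M'(p)$, and letting $\varepsilon\to0$ shows that $U(0)$ does so too. After this constant change of fields, $W'$ is $W$ times a holomorphic function on $\Gamma$, which must be constant. The two matrices of forms are then proportional, with a positive factor by their values at $(1,\mathbf 0)$. Hence $M'$ is equivalent to $M$.

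\subsection{Singular dispersion curves}

Let $P$ now be any admissible form. Among the forms with $P(1,\mathbf 0)=1$ whose roots in $\omega$ are real for all real $\mathbf k$, those with simple roots for all $\mathbf k\neq0$ are dense, by a theorem of Nuij \cite{Nuij}. They also form an open set among all forms with this normalization, in which the forms with smooth curves are dense. Hence $P$ is a limit of forms $P^{(\nu)}$ with real roots and smooth curves. By continuity of the roots on $|\mathbf k|=1$, these are admissible for large $\nu$. This shows in particular that the smooth case is generic.

By (ii), each $P^{(\nu)}$ has a stable wave operator. Using Eq.~(\ref{equiv}), we normalize it as
\begin{equation}
M^{(\nu)}=\omega^2\,\mathbf 1+\omega M_1^{(\nu)}(\mathbf k)+M_2^{(\nu)}(\mathbf k).
\label{norm}
\end{equation}
For $|\mathbf k|=1$, the roots of all the $P^{(\nu)}$ lie in a fixed interval $[-R,R]$, outside which $M^{(\nu)}$ is positive definite. For a real unit vector $u$, the monic quadratic $u^TM^{(\nu)}u$ is negative at $\omega=0$, so it has two real roots in $[-R,R]$. Consequently $\|M_1^{(\nu)}\|\leq2R$ and $\|M_2^{(\nu)}\|\leq R^2$ on the unit circle.

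A subsequence therefore converges to a matrix $M$ with $M_0=\mathbf 1$, $\det M=P$ and $M(0,\mathbf k)\leq0$. Since $P(0,\mathbf k)\neq0$, the last inequality is strict. Thus $M$ obeys Eq.~(\ref{stab}), and (i) is proved.

\subsection{The Berry phases}

Take $\Gamma$ smooth again. The sign $b_j$ is $-1$, corresponding to a Berry phase $\pi$, exactly when the real vectors of $\mathcal K$ form a M\"obius band over $O_j$. The same then holds for $\mathcal R$. It also holds for $\mathcal E$, because $\omega$ is a real section of $\mathcal O(1)$ without zeros on $O_j$. The real vectors of $\mathcal E$ over $O_j$ are the real multiples of $e$, or those of $ie$. Hence $b_j$ is the monodromy of the double cover of Sec.~IV\,B around $O_j$.

On the connected surface $\Sigma$, the only relation among the boundary classes in $H_1(\Sigma,\mathbb Z_2)$ is $[O_1]+\dots+[O_N]=0$. Evaluation on these classes therefore maps $H^1(\Sigma,\mathbb Z_2)$ onto the group of sign sequences with product $+1$, which has $2^{N-1}$ elements. Every fiber of this homomorphism has $2^{g-N+1}$ elements, which proves (iii). For $N=2$, four theories have phase $\pi$ on both branches, and four have phase $0$ on both.

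\section{Explicit solutions: eight theories with one spectrum}

Write $r=k_1^2+k_2^2$, $x=k_1^2-k_2^2$ and $y=2k_1k_2$, so that $x^2+y^2=r^2$. We consider
\begin{equation}
P=\omega^4-2\omega^2r+\alpha^2x^2+\beta^2y^2,\qquad0<\beta<\alpha<1 .
\label{Pex}
\end{equation}
Its roots obey $\omega^2=r\pm(r^2-\alpha^2x^2-\beta^2y^2)^{1/2}$, so $P$ is admissible. In the variables $(\omega^2,k_1^2,k_2^2)$ it is a nondegenerate conic that avoids the vertices of the coordinate triangle and is tangent to none of its sides. Hence $\Gamma$ is smooth. Note that $P$ is invariant under quarter turns of $\mathbf k$.

Let $\gamma=\sqrt{\alpha^2-\beta^2}$, and let $\sigma_1,\sigma_3$ be the real Pauli matrices. Two wave operators with determinant $P$ are
\begin{align}
M_{\rm I}&=(\omega^2-r)\mathbf 1+\sqrt{1-\alpha^2}\;x\,\sigma_3+\sqrt{1-\beta^2}\;y\,\sigma_1,\\
M_{\rm II}&=(\omega^2-r)\mathbf 1+\sqrt{1-\alpha^2}\;r\,\sigma_3+\gamma\,y\,\sigma_1 .
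\end{align}
Next, let $\theta>0$ solve $\alpha\cosh\theta+\gamma\sinh\theta=1$. Using $(k_1+k_2)^2=r+y$, one finds the same determinant for
\begin{equation}
M_{\rm III}=\begin{pmatrix}\omega^2-e^{\theta}(\alpha r-\gamma y)&\sqrt{2\gamma\sinh\theta}\;\omega(k_1+k_2)\\ \sqrt{2\gamma\sinh\theta}\;\omega(k_1+k_2)&\omega^2-e^{-\theta}(\alpha r+\gamma y)\end{pmatrix}.
\end{equation}
Finally, with $\delta=\sqrt{2-2\alpha}$, set
\begin{equation}
M_{\rm IV}=\begin{pmatrix}\omega^2-\delta\omega k_1-\alpha k_1^2-\alpha e^{\psi}k_2^2&k_2(\lambda_0\omega-\lambda_1k_1)\\ k_2(\lambda_0\omega-\lambda_1k_1)&\omega^2+\delta\omega k_1-\alpha k_1^2-\alpha e^{-\psi}k_2^2\end{pmatrix}.
\end{equation}
Its determinant equals $P$ when
\begin{equation}
\lambda_0^2=2-2\alpha\cosh\psi,\qquad\lambda_1^2=2\alpha^2(1+\cosh\psi)-4\beta^2,\qquad\lambda_0\lambda_1=\alpha\delta\sinh\psi .
\end{equation}
Define $\lambda_0,\lambda_1\geq0$ by the first two equations. Then $\lambda_0\lambda_1-\alpha\delta\sinh\psi$ is positive at $\psi=0$ and negative at $\cosh\psi=1/\alpha$, $\psi>0$. A solution with $\psi>0$ and $\lambda_0>0$ therefore exists.

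Our list consists of $M_{\rm I}$, $M_{\rm II}$, the operator $M_{\rm III}$ and its image under a quarter turn of $\mathbf k$, and the four images of $M_{\rm IV}$ under quarter turns. Each has $M_0=\mathbf 1$, and at $\omega=0$ each has negative trace and positive determinant. All eight thus obey Eq.~(\ref{stab}).

With $M_0=\mathbf 1$, an equivalence is a conjugation by an orthogonal matrix. In the notation of Eq.~(\ref{norm}), the matrices $M_1(\mathbf k)$ span a space of dimension zero for types I and II, one for type III, and two for type IV. Types I and II differ because the entries of their traceless parts span $\{x,y\}$ and $\{r,y\}$, respectively. A quarter turn changes the traces of $M_{\rm III}$ and $M_{\rm IV}$. A half turn of $M_{\rm IV}$ reverses $M_1$ and keeps $M_2$. A conjugation that reverses $M_1$ must reverse both $\sigma_1$ and $\sigma_3$, and would also reverse the nonzero traceless part of $M_2$. The eight theories are therefore pairwise inequivalent, and by (ii) the list is complete.

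The operators $M_{\rm I}$ and $M_{\rm II}$ are even in $\mathbf k$, so their polarizations rotate by an even multiple of $\pi$ in a full turn. For type III one has $M(\omega,-\mathbf k)=\sigma_3M(\omega,\mathbf k)\sigma_3$, so the second half turn undoes the rotation of the first. These four theories have Berry phase $0$, and by (iii) the four of type IV have phase $\pi$.

As $\alpha,\beta\to1$, all eight operators tend to $(\omega^2-\mathbf k^2)\mathbf 1$. The ambiguity thus persists for arbitrarily weak Lorentz violation. The corresponding tensors $Z$, $C$ and $T$ follow from Eqs.~(\ref{L2}) and (\ref{atc}).

\section{Conclusions and remarks}

We have characterized the dispersion relations of the stable planar CPT-even electrodynamics, with all nineteen coefficients present and of any size. Every quartic with two positive and two negative frequencies occurs, and every smooth one occurs in exactly eight inequivalent theories. With $N$ modes the number is $2^{(N-1)(2N-1)}$. The gauge-scalar coupling is essential here, since without it the quartic (\ref{DR}) factorizes and its curve is never smooth. This coupling already splits the two frequencies at first order.

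The planar case differs sharply from the parent theory. In $(1+3)$ dimensions, nineteen coefficients cannot fill the 34-dimensional space of normalized quartics. On a single plane of wave vectors, however, no algebraic constraint remains: every admissible plane quartic is a section of the Fresnel surface of a medium with positive energy. Exact knowledge of both phase velocities in all directions of that plane generically leaves eight possible planar theories. They differ in their polarizations, and the Berry phase separates them into two groups of four.

The existence statement holds for all admissible forms, but the count has been proved only for smooth curves. We have also considered only free fields. An external current singles out $A_\mu$ among the dual descriptions, and so distinguishes theories that are equivalent in our sense. The count on singular curves, and the inverse problem with Chern--Simons or higher-derivative terms \cite{Belich,FRS}, are not addressed here.

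\end{document}
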